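\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathcal B}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Aut}{\mathrm{Aut}}
\begin{document}
\title{From finite to infinite Ramsey theorems on trees of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable relational structure has finite big Ramsey degrees whenever its tree of types satisfies a finite Ramsey statement. No restriction is placed on arities or on the form of amalgamation, and envelopes are not used. For $\omega$-categorical Ramsey structures of finite rank, the finite statement is equivalent to the infinite Ramsey theorem for the tree of types.

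The finite statement is preserved by products. Consequently, every free superposition of finitely many dense linear orders, generic partial orders, generic relational structures and limits of finitely constrained binary free amalgamation classes has finite big Ramsey degrees.
\end{abstract}
\maketitle

\section{Introduction}

Upper bounds on big Ramsey degrees are usually proved in two steps. One first finds an infinite Ramsey theorem for a suitable tree, and then shows that tuples of a given length have envelopes of bounded height. Milliken's theorem plays the first role for the rationals~\cite{Dev} and for generic relational structures~\cite{Bra}, and the Carlson--Simpson theorem plays it for partial orders~\cite{Hub}. Henson graphs~\cite{Dob} and binary free amalgamation classes~\cite{Zuc} were first handled by forcing on coding trees. Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker~\cite{Succ} gave one theorem serving many of these purposes. It requires a monoid closed under duplication of levels, and it leaves the analysis of envelopes to each application. See~\cite{HZ} for a survey.

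These results lead one to ask how much of the subject is really finite Ramsey theory. The Ramsey property of the age is not enough. There are free amalgamation classes with infinite big Ramsey degrees~\cite{Sau}, even with finitely many constraints in a ternary language~\cite{Hu}.

In this paper we show that a finite Ramsey statement about \emph{types} is enough, for an arbitrary countable structure. It replaces both steps above. In each of our applications it follows from a classical finite Ramsey theorem.

\subsection{Ranked trees of types}

Let $\M$ be a countably infinite relational structure with finitely many quantifier-free types of each length over each finite set. Fix $n\geq 1$ and a family $\B$ of finite subsets of $M$ such that every finite set is contained in a member of $\B$. Unless stated otherwise, $\B$ consists of all finite sets.

For $B\in\B$, let $S(B)$ be the set of quantifier-free types of $n$-tuples of $\M$ over $B$. We identify a type with its set of realisations, but remember its base $B$. These types form the \emph{tree of types}. Let $E_B$ be the monoid of embeddings $\M\to\M$ fixing $B$ pointwise. Its members map each $q\in S(B)$ into itself. The \emph{big Ramsey degree} of $q$ is the least $t$ such that every finite colouring of $q$ takes at most $t$ values on $H[q]$ for some $H\in E_B$. The case $B=\emptyset$ gives the usual big Ramsey degrees of embeddings.

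For $F\in E_B$, $q\in S(B)$ and $B\subseteq C\in\B$, put
\[F_C(q)=\{p\in S(C): p\cap F[q]\neq\emptyset\}.\]

\begin{definition}[Rank]
A \emph{rank} is a bounded function $\rho$ from the tree of types to $\omega$ with the following properties.
\begin{enumerate}
\item If $B\subseteq C$, $q\in S(B)$, $p\in S(C)$ and $p\subseteq q$, then $\rho(p)\leq\rho(q)$.
\item A type of rank $0$ has a single realisation, and the type over $B$ of a tuple from $B$ has rank $0$.
\end{enumerate}
\end{definition}

\begin{definition}[Move]
A \emph{move from $B$} is a triple $(C,F,G)$, where $B\subseteq C\in\B$ and $F,G\in E_B$, such that for every $q\in S(B)$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} all types in $G_C(q)$ have rank $\rho(q)$.
\end{enumerate}
The move \emph{captures} a finite set $A$ if $F[A]\subseteq C$. It is \emph{$d$-good} for a colouring $c$ of $S(C)$ if for every $q\in S(B)$:
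\begin{enumerate}[label=(R\arabic*),start=2]
\item\label{R2} all types of rank $\rho(q)$ in $F_C(q)\cup G_C(q)$ have the same colour;
\item\label{R3} $c$ takes at most $d$ values on $F_C(q)$.
\end{enumerate}
\end{definition}

Thus $F$ places the next finite piece of a copy inside $C$, while $G$ passes through $C$ without lowering any rank.

\begin{definition}[Finite Ramsey property for types]
We say that $\M$ has the \emph{finite Ramsey property for $n$-types} (with rank $\rho$ and constant $d\geq1$) if for every $B\in\B$, finite $A\subseteq M$ and $r\geq1$ there is $C\in\B$ containing $B$ such that every $r$-colouring of $S(C)$ has a $d$-good move $(C,F,G)$ from $B$ capturing $A$.
\end{definition}

Only the finite set $S(C)$ is coloured here, and only $F{\restriction}A$ and the finite sets $F_C(q)$, $G_C(q)$ matter.

\subsection{Ramsey theorem for trees of types}

\begin{theorem}\label{main}
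Suppose that $\M$ has the finite Ramsey property for $n$-types with rank $\rho$ and constant $d$. Let $B\in\B$ and let $c$ be a finite colouring of the tree of types. Then there are $H\in E_B$ and members $B\subseteq C_1\subseteq C_2\subseteq\cdots$ of $\B$ covering $H[M]$ such that for every $q\in S(B)$:
\begin{enumerate}
\item $c$ takes at most $(3d)^{\rho(q)}$ values on $\bigcup_{i\geq1}H_{C_i}(q)$;
\item all types of rank $\rho(q)$ in this union have the same colour.
\end{enumerate}
\end{theorem}

Given a colouring of tuples, colour every one-element type by the colour of its realisation. Every tuple of $H[M]$ lies in some $C_i$, so we obtain the following.

\begin{corollary}\label{brd}
Under the same assumption, every $q\in S(B)$ has big Ramsey degree at most $(3d)^{\rho(q)}$. If the assumption holds for every $n$, then $\M$ has finite big Ramsey degrees.
\end{corollary}

\subsection{The converse}

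By a \emph{Ramsey structure} we mean a countably infinite $\omega$-categorical homogeneous relational structure whose age is a Ramsey class for colourings of embeddings. Such a structure has a natural candidate for a rank.

\begin{definition}[Canonical rank]
Let $q\in S(B)$, $p\in S(C)$, $B\subseteq C$ and $p\subseteq q$. We call $p$ \emph{full in $q$} if $F[q]\subseteq p$ for some $F\in E_B$. The \emph{canonical rank} of $q$ is the supremum, over all chains $q=q_0\supseteq q_1\supseteq\cdots\supseteq q_s$ of types over increasing finite sets, of the number of $i$ such that $q_{i+1}$ is not full in $q_i$.
\end{definition}

If it is bounded, the canonical rank is a rank. It is always bounded for finitely bounded structures in finite binary languages (Lemma~\ref{binary}).

\begin{theorem}\label{equiv}
Let $\M$ be a Ramsey structure whose canonical rank $\rho$ is bounded on $n$-types.
\begin{enumerate}
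\item $\M$ has the finite Ramsey property for $n$-types with rank $\rho$ if and only if the conclusion of Theorem~\ref{main} holds with some constant, independent of $B$, $q$ and $c$, in place of $(3d)^{\rho(q)}$.
\item If all $(n+1)$-types over finite sets have big Ramsey degree at most $d$, then $\M$ satisfies the finite Ramsey property for $n$-types with condition~\ref{R2} omitted.
\end{enumerate}
\end{theorem}

This falls short of a characterisation of finite big Ramsey degrees. We do not know whether~\ref{R2} is also necessary, nor whether every finitely bounded binary Ramsey structure has the finite Ramsey property for types.

\subsection{Free superpositions}

The \emph{free superposition} of Fra\"iss\'e limits of strong amalgamation classes in disjoint languages is the limit of the class of finite structures whose reducts lie in the respective classes.

\begin{theorem}\label{super}
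Let $\M^1,\dots,\M^k$ be Fra\"iss\'e limits of strong amalgamation classes, each having the finite Ramsey property for $n$-types for every $n$. Then their free superposition has finite big Ramsey degrees. Each $\M^i$ may be any of the following:
\begin{enumerate}
\item $(\mathbb Q,<)$;
\item the generic partial order;
\item the limit of the class of finite structures in a finite binary language omitting finitely many irreducible structures;
\item the limit of the class of all finite structures in a finite relational language.
\end{enumerate}
\end{theorem}

Each of these structures was known to have finite big Ramsey degrees~\cite{Dev,Hub,Zuc,Bra}, by proofs using different tree theorems. We have not found the statement about their arbitrary superpositions in the literature.

Several ingredients come from earlier work. The use of idempotent ultrafilters is due to Galvin and Glazer, and for variable words to Furstenberg and Katznelson~\cite{FK} and to Bergelson, Blass and Hindman~\cite{BBH}; see~\cite{Tod}. The canonical rank is modelled on the ages of types of Sauer~\cite{Sau} and the age changes of Zucker~\cite{Zuc}. Moves are related to the fat subtrees of~\cite{Succ} and the type-respecting embeddings of~\cite{Ara}. The passage from products to superpositions follows Bodirsky~\cite{Bod}. Unlike~\cite{Succ}, we prove no Ellentuck theorem.

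\medskip
Section~\ref{sec:moves} builds a compact semigroup from moves. Section~\ref{sec:main} proves Theorem~\ref{main} and Section~\ref{sec:conv} proves Theorem~\ref{equiv}. Section~\ref{sec:app} proves Theorem~\ref{super} and uses only the statement of Corollary~\ref{brd}.

\section{The semigroup of moves}\label{sec:moves}

In this section and the next, $\M$ satisfies the assumption of Theorem~\ref{main}. A \emph{colouring} is a finite colouring of the whole tree of types, and \emph{good} means $d$-good.

\subsection{Systems}

\begin{definition}[System]
A \emph{system} is a family $x=(x_B)_{B\in\B}$, where $x_B$ is an ultrafilter on the set of moves from $B$, such that for every finite $A$ and every colouring $c$, $x_B$-most moves capture $A$ and are good for $c$.
\end{definition}

A move that is good for the product of finitely many colourings is good for each of them. The required sets therefore have the finite intersection property. So the systems form a non-empty closed subset $\mathbb S$ of a product of Stone--\v Cech compactifications.

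Let $x$ be a system, $c$ a colouring and $q\in S(B)$. A good move $(C,F,G)$ from $B$ determines the common colour in~\ref{R2}, which exists because $G_C(q)\neq\emptyset$. It also determines the set $c[F_C(q)]$. Both have finitely many possible values, so both are constant on $x_B$-most moves. Denote these constants by
\[T_xc(q)\qquad\text{and}\qquad U_xc(q),\]
respectively. Then $T_xc$ and $U_xc$ are again colourings, and $|U_xc(q)|\leq d$. Every value of $T_xc$ is a value of $c$.

\subsection{Composition}

For a move $\mu=(C,F,G)$ from $B$ and a move $\nu=(C',F',G')$ from $C$, put
\[\mu\nu=(C',\,F'\circ G,\,G'\circ G).\]
Only the rank-preserving part of $\mu$ is used. For $q\in S(B)$ we have
\begin{equation}\label{incl}
(F'\circ G)_{C'}(q)\subseteq\bigcup_{p\in G_C(q)}F'_{C'}(p),\qquad
(G'\circ G)_{C'}(q)\subseteq\bigcup_{p\in G_C(q)}G'_{C'}(p).
\end{equation}
The second inclusion shows that $\mu\nu$ is a move from $B$. Composition of moves is associative.

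For systems $x$ and $y$, let $(x*y)_B$ consist of the sets $Z$ of moves from $B$ such that for $x_B$-most $\mu=(C,F,G)$ and then for $y_C$-most $\nu$ we have $\mu\nu\in Z$. This is an ultrafilter. The operation $*$ is associative, and $x\mapsto x*y$ is continuous for fixed $y$.

\begin{lemma}\label{comp}
If $x$ and $y$ are systems, then so is $x*y$. For every colouring $c$ and type $q$,
\[T_{x*y}c(q)=T_xT_yc(q)\qquad\text{and}\qquad U_{x*y}c(q)\subseteq T_xU_yc(q).\]
\end{lemma}

\begin{proof}
Fix $B$, a finite set $A$ and a colouring $c$. For $x_B$-most $\mu=(C,F,G)$, every $q\in S(B)$ and every $p\in G_C(q)$, conditions~\ref{R1} and~\ref{R2} give
\begin{equation}\label{const}
T_yc(p)=T_xT_yc(q),\qquad U_yc(p)=T_xU_yc(q).
\end{equation}
Fix such a $\mu$. Since $S(C)$ is finite, $y_C$-most moves $\nu=(C',F',G')$ capture $G[A]$, are good for $c$, and determine the values $T_yc(p)$ and $U_yc(p)$ for all $p\in S(C)$. For such $\nu$, the move $\mu\nu$ captures $A$.

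By~\eqref{incl} and~\eqref{const}, all colours on $(F'\circ G)_{C'}(q)$ lie in $T_xU_yc(q)$, which has at most $d$ elements. Now consider a type of rank $\rho(q)$ in $(F'\circ G)_{C'}(q)\cup(G'\circ G)_{C'}(q)$. It belongs to $F'_{C'}(p)\cup G'_{C'}(p)$ for some $p\in G_C(q)$, and $\rho(p)=\rho(q)$. Its colour is therefore $T_yc(p)=T_xT_yc(q)$. Hence $\mu\nu$ is good for $c$, and both formulas follow.
\end{proof}

By the Ellis--Numakura lemma (see~\cite{Tod}), a non-empty compact Hausdorff semigroup in which all maps $x\mapsto x*y$ are continuous has an idempotent. Fix an idempotent $x\in\mathbb S$ and write $T=T_x$ and $U=U_x$. Lemma~\ref{comp} gives, for every colouring $c$ and type $q$,
\begin{equation}\label{idem}
TTc=Tc,\qquad Uc(q)\subseteq TUc(q).
\end{equation}

\section{Proof of the Ramsey theorem for trees of types}\label{sec:main}

Fix a colouring $c$. We attach to every type a \emph{value}, which predicts the colours that its extensions will receive. The definition is by recursion on the rank. Suppose that values have been defined for all types of rank less than $j$, and that only finitely many values occur. Define a colouring
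\[c_j(p)=\begin{cases}(\val(p),c(p))&\text{if }\rho(p)<j,\\ \star&\text{otherwise.}\end{cases}\]
For $q$ of rank $j$ put
\[\val(q)=\bigl(j,\;Tc(q),\;TUc_j(q)\bigr).\]
Again only finitely many values occur. The last entry is a set of at most $d$ values of $c_j$.

\begin{claim}\label{step}
For every $B\in\B$, $x_B$-most moves $(C,F,G)$ have the following property for all $q\in S(B)$ and $p\in F_C(q)$, where $j=\rho(q)$.
\begin{enumerate}
\item If $\rho(p)=j$, then $\val(p)=\val(q)$ and $c(p)=Tc(q)$.
\item If $\rho(p)<j$, then $(\val(p),c(p))\in TUc_j(q)$.
\end{enumerate}
\end{claim}

\begin{proof}
Most moves are good for the finitely many colourings $c$, $Tc$, $c_j$ and $TUc_j$, and determine their images under $T$ and $U$ on $S(B)$. Take such a move and use~\eqref{idem}. If $\rho(p)=j$, then
\[c(p)=Tc(q),\qquad Tc(p)=TTc(q)=Tc(q),\qquad TUc_j(p)=TTUc_j(q)=TUc_j(q).\]
If $\rho(p)<j$, then $c_j(p)\in Uc_j(q)\subseteq TUc_j(q)$.
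\end{proof}

Define the \emph{palette} of a value $v=(j,\gamma,W)$ recursively by
\[\Gamma(v)=\{\gamma\}\cup\bigcup_{(v',\gamma')\in W\setminus\{\star\}}\bigl(\{\gamma'\}\cup\Gamma(v')\bigr).\]
For $j=0$ it has one element. For $j>0$, induction gives
\[|\Gamma(v)|\leq 1+d\bigl(1+(3d)^{j-1}\bigr)\leq(3d)^j.\]
For a move as in Claim~\ref{step} and $p\in F_C(q)$ we have
\begin{equation}\label{pal}
c(p)\in\Gamma(\val(q))\qquad\text{and}\qquad\Gamma(\val(p))\subseteq\Gamma(\val(q)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate $M=\{m_0,m_1,\dots\}$. Put $C_0=B$ and let $H^0$ be the identity. Given $C_i$ and $H^i\in E_B$, choose a move $(C_{i+1},F^i,G^i)$ from $C_i$ that satisfies Claim~\ref{step} and captures $H^i[\{m_0,\dots,m_i\}]$. Put $H^{i+1}=F^i\circ H^i$.

We have $H^{i+1}(m_i)\in C_{i+1}$, and all later maps $F^l$ fix $C_{i+1}$. So the maps $H^i$ converge pointwise to an embedding $H\in E_B$ whose image is covered by the sets $C_i$. For a tuple $\bar a$, let $p_i$ be the type of $H^i(\bar a)$ over $C_i$. This is also the type of $H(\bar a)$ over $C_i$, because the later maps fix $C_i$.

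Suppose that $\bar a\in q\in S(B)$. Then $p_0=q$ and $p_{i+1}\in F^i_{C_{i+1}}(p_i)$. By~\eqref{pal} and induction, $c(p_i)\in\Gamma(\val(q))$ for all $i\geq1$. This proves~(1).

If $i\geq 1$ and $\rho(p_i)=\rho(q)$, then $p_0,\dots,p_i$ all have the same rank. By Claim~\ref{step} they have the same value, and $c(p_i)=Tc(q)$. This proves~(2).
\end{proof}

\section{Ramsey structures}\label{sec:conv}

\subsection{Canonical embeddings}

Let $\M$ be a Ramsey structure and $\rho$ its canonical rank. Let $F$ be an embedding with $F[B]\subseteq C$. We call $F$ \emph{canonical from $B$ to $C$} if, for tuples $\bar a$ of every length, the type of $F(\bar a)$ over $C$ depends only on the type of $\bar a$ over $B$.

\begin{lemma}\label{canon}
If $F[B]\subseteq C$, then there is an embedding $F'$, canonical from $B$ to $C$ and equal to $F$ on $B$, such that for every type $q$ over $B$ the type over $C$ containing $F'[q]$ meets $F[q]$.
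\end{lemma}

\begin{proof}
The group $\Aut(\M/B)$ is extremely amenable~\cite{KPT,BPT} and $\Aut(\M/C)$ is oligomorphic. By the canonisation lemma~\cite{BPT,BP}, the pointwise closure of $\Aut(\M/C)\,F\,\Aut(\M/B)$ contains a map sending each orbit of the first group on tuples into an orbit of the second. This map is the required $F'$.
\end{proof}

\begin{lemma}\label{samerank}
If $F$ is canonical from $B$ to $C$, $q\in S(B)$, $p\in S(C)$ and $F[q]\subseteq p$, then $\rho(p)=\rho(q)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $F$ fixes $B$. Then $\rho(p)\leq\rho(q)$.

Take a chain $q=q_0\supseteq\cdots\supseteq q_s$ over $B=B_0\subseteq\cdots\subseteq B_s$. As $F$ is canonical, $F[q_i]$ lies in a single type $p_i$ over $C\cup F[B_i]$, and $p=p_0\supseteq\cdots\supseteq p_s$. Suppose that $Z$ witnesses that $p_{i+1}$ is full in $p_i$. Choose an automorphism $g$ such that $g\circ F$ is the identity on $B_{i+1}$. Then $g\circ Z\circ F$ fixes $B_i$ and maps $q_i$ into $q_{i+1}$. So every non-full step of the first chain is a non-full step of the second, and $\rho(p)\geq\rho(q)$.
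\end{proof}

\begin{lemma}\label{tomove}
Let $B\subseteq A$, $H\in E_B$ and $H[A]\subseteq C$. There is a move $(C,F,G)$ from $B$ capturing $A$ such that $G_C(q)\subseteq F_C(q)\subseteq H_C(q)$ for all $q\in S(B)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{canon} to $H$ to get $F$, canonical from $A$ to $C$. Apply it to the identity to get $I\in E_B$, canonical from $B$ to $A$. Put $G=F\circ I$. Two applications of Lemma~\ref{samerank} give~\ref{R1}.
\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem~\ref{equiv}]
(1) One direction is Theorem~\ref{main}. For the other, assume its conclusion with the constant $d$. Suppose that the finite property with constant $d$ fails for $B$, $A$ and $r$; we may assume $B\subseteq A$. For each finite $C\supseteq B$, choose an $r$-colouring of $S(C)$ with no $d$-good move from $B$ capturing $A$. Together these give a colouring of the types over such sets, which we extend arbitrarily. Obtain $H$ and the sets $C_i$, and choose $i$ with $H[A]\subseteq C_i$. Lemma~\ref{tomove} gives a $d$-good move capturing $A$, a contradiction.

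(2) Assume $M=\omega$ and identify $v$ with $\{0,\dots,v-1\}$. Suppose that the statement fails for $B\subseteq A$ and $r$. For every $v\supseteq B$, choose an $r$-colouring $c_v$ of $S(v)$ witnessing the failure. Colour $(\bar a,v)$ by the $c_v$-colour of the type of $\bar a$ over $v$, and arbitrarily if $v\not\supseteq B$. There are finitely many $(n+1)$-types over $B$. So some $H\in E_B$ leaves at most $d$ colours on the image of each of them.

Choose $v_0$ not fixed by $\Aut(\M/B)$, and $I\in E_B$ canonical from $B$ to $B\cup\{v_0\}$. Then $v_0\notin I[M]$: if $I(a)=v_0$, then $I$ sends the whole type of $a$ over $B$ to $v_0$, so this type is $\{v_0\}$. Since $I[M]$ is an elementary substructure, it is algebraically closed. Hence $v_0$ has an infinite orbit over $I[A]$.

Composing $I$ with automorphisms, we find infinitely many $v$ for which there is $J\in E_A$ such that the type of $(J(\bar a),v)$ over $B$ depends only on the type of $\bar a$ over $B$. Choose such a $v$ with $H[A]\subseteq C$, where $C=H(v)$. Then $c_C$ takes at most $d$ values on $(H\circ J)_C(q)$ for every $q\in S(B)$. Lemma~\ref{tomove} gives a contradiction.
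\end{proof}

\subsection{Binary structures}\label{sec:profile}

Let $\M$ be homogeneous in a finite binary language $L$. Suppose that a finite structure embeds in $\M$ whenever all its substructures with at most $K$ vertices do. The \emph{profile} of a tuple $\bar a$ over $B$ consists of three sets:
\begin{enumerate}
\item the indices $i$ with $a_i\notin B$;
\item the pairs $(i,j)$ of such indices for which $a_i$ and $a_j$ have the same type over $B$;
\item the tuples $(\mathbf P,i_1,\dots,i_s)$, where $1\leq s\leq K$, the $i_l$ are such indices, and $\mathbf P$ is an $L$-structure on $\{1,\dots,s\}$ induced by distinct vertices having the types of $a_{i_1},\dots,a_{i_s}$ over $B$.
\end{enumerate}
The profile depends only on the type of $\bar a$ over $B$, and each set can only shrink as $B$ grows. The sum of the three cardinalities is therefore a rank, the \emph{profile rank}.

\begin{lemma}\label{binary}
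The canonical rank of $\M$ is at most its profile rank.
\end{lemma}

\begin{proof}
Suppose that $q\in S(B)$ and its extension $p\in S(C)$ have the same profile. We show that $p$ is full in $q$. Fix $\bar a\in p$, and let $V$ be the set of vertices outside $B$ having the same type over $B$ as some $a_i$.

On the disjoint union of $C$ and $V$, give each such vertex the type of $a_i$ over $C$. The first two parts of the profile show that this is well defined. The third shows that every substructure with at most $K$ vertices embeds in $\M$. By amalgamation and compactness, we can amalgamate this structure with $\M$ over $B\cup V$ and embed the result in $\M$ over $C$. The resulting member of $E_B$ maps $q$ into $p$, since $L$ is binary.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Products and superpositions}

The \emph{product} $\M^1\times\M^2$ carries the pullbacks, along the two projections, of all relations of the factors, including equality. As bases we use the sets $B^1\times B^2$ with $B^1,B^2$ non-empty bases of the factors. The types over such a set are the products $q_1\times q_2$, and we give them the rank $\rho_1(q_1)+\rho_2(q_2)$.

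\begin{prop}\label{product}
If $\M^1$ and $\M^2$ have the finite Ramsey property for $n$-types with constants $d_1$ and $d_2$, then their product has it with constant $d_1d_2$.
\end{prop}

\begin{proof}
Fix $B^1\times B^2$, a finite set $A^1\times A^2$ and $r$. Put $s=(d_2+1)|S(B^2)|$. Choose $C^1$ for $B^1$, $A^1$ and $r^s$ colours. Then choose $C^2$ for $B^2$, $A^2$ and $r^{|S(C^1)|}$ colours.

Given $c\colon S(C^1)\times S(C^2)\to r$, colour each $p_2$ by the function $c(\cdot,p_2)$ and take a good move $(C^2,F^2,G^2)$ capturing $A^2$. At most $s$ such functions occur on the sets $F^2_{C^2}(q_2)\cup G^2_{C^2}(q_2)$ with $q_2\in S(B^2)$. Colour each $p_1$ by the list of their values at $p_1$, and take a good move $(C^1,F^1,G^1)$ capturing $A^1$.

A product type keeps its rank exactly when both factors do. So $(C^1\times C^2,F^1\times F^2,G^1\times G^2)$ is a $d_1d_2$-good move capturing $A^1\times A^2$.
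\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{super}]
Let $\M$ be the superposition and $\mathbf P=\M^1\times\dots\times\M^k$. Strong amalgamation allows us to duplicate a vertex over all the others. By repeated duplication and compactness, $P$ carries a structure with age contained in that of $\M^i$ such that the $i$-th projection is an embedding on every set on which it is injective. Superpose these $k$ structures and let $\psi\colon P\to M$ embed the result in $\M$.

Let $\varphi\colon M\to P$ have as its coordinates embeddings of the reducts of $\M$ in the structures $\M^i$. For every embedding $H$ of $\mathbf P$ in itself, the coordinates of $H\circ\varphi$ are again such embeddings. Hence $\psi\circ H\circ\varphi$ embeds $\M$ in itself.

Pull a colouring of $M^n$ back along $\psi$. Apply Proposition~\ref{product} and Theorem~\ref{main} to $\mathbf P$ over a fixed base. As in Corollary~\ref{brd}, the number of colours left in the image of $\psi\circ H\circ\varphi$ is bounded independently of the colouring.
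\end{proof}

It remains to verify the finite Ramsey property for the four families. In each case we fix $n$, $r$ and finite sets $B\subseteq A$. We represent the types over $A$ by finitely many points and apply a finite Ramsey theorem to these points. We use freely that if $\M$ is homogeneous and $C\subseteq M$ is finite, then every countable extension of $C$ with age contained in that of $\M$ embeds in $\M$ over $C$.

\subsection{The rationals}

Let the rank of $\bar a$ over $B$ be the number of indices $i$ with $a_i\notin B$, plus the number of pairs $(i,j)$ with $a_i<a_j$ in the same gap of $B$.

In every gap $J$ of $B$ choose a large finite set $C_J$, and put $C=B\cup\bigcup_JC_J$. Call a type over $C$ \emph{tidy} if each entry outside $B$ either equals a point of $C\setminus B$ or lies in the gap of $C$ immediately to the right of such a point, and no point is used in both ways. The points used are its \emph{anchors}. Its \emph{shape} records which entries lie in $C$ and which share a gap of $C$. A tidy type is determined by its restriction $q$ to $B$, its shape and its anchors. For each $q$ there are at most $4^n$ shapes.

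Given an $r$-colouring of $S(C)$, the product Ramsey theorem yields sets $D_J\subseteq C_J$ of size $2|A\cap J|+1$ such that the colour of a tidy type anchored in $\bigcup_JD_J$ depends only on $q$ and its shape. Let $F\in E_B$ send $A\cap J$ to the even-numbered points of $D_J$. Let it send the $i$-th gap of $A$ inside $J$ into the gap of $C$ following the $(2i-1)$-th point of $D_J$. Let $G\in E_B$ send $J$ into the gap following the first point of $D_J$.

All types in $F_C(q)\cup G_C(q)$ are tidy, and those in $G_C(q)$ have rank $\rho(q)$. Only one shape has rank $\rho(q)$. So $(C,F,G)$ is a $4^n$-good move capturing $A$.

\subsection{The generic partial order}

Let $\M$ be the generic partial order. For $a\in M$, its \emph{label} over $A$ is
\[\lambda_A(a)=\bigl(\{b\in A:b\leq a\},\{b\in A:a\leq b\}\bigr).\]
For labels $x=(L_x,U_x)$ and $y=(L_y,U_y)$, write $x\sqsubseteq y$ if $L_x\subseteq L_y$ and $U_y\subseteq U_x$. Write $x\ll y$ if $U_x\cap L_y\neq\emptyset$. Then $\sqsubseteq$ is a partial order containing $\ll$, and $x'\sqsubseteq x\ll y\sqsubseteq y'$ implies $x'\ll y'$. Also $a\leq b$ implies $\lambda_A(a)\sqsubseteq\lambda_A(b)$, and $\lambda_A(a)\ll\lambda_A(b)$ implies $a\leq b$.

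The rank of $\bar a$ over $A$ is the sum of the sizes of three sets:
\begin{enumerate}
\item the indices $i$ with $a_i\notin A$;
\item the pairs of such indices with $\lambda_A(a_i)\sqsubseteq\lambda_A(a_j)$;
\item the pairs of such indices with $\lambda_A(a_i)\not\ll\lambda_A(a_j)$.
\end{enumerate}
Each set can only shrink as the base grows.

Build a finite partial order $\mathbf X\supseteq A$ as follows. The label $x$ of a point $a\in A$ contributes the single point $x^-=x^+=a$. Every other label contributes two points $x^-$ and $x^+$. With $-$ preceding $+$, put
\[x^\varepsilon\leq y^\delta\iff x\ll y,\ \text{ or }\ x\sqsubseteq y\text{ and }\varepsilon\leq\delta.\]
Choose a linear extension of $\sqsubseteq$ on the labels over $B$. Restriction of labels preserves $\sqsubseteq$, so there is a linear extension on the labels over $A$ for which restriction is monotone. Placing $x^+$ immediately after $x^-$ gives a linear extension of $\mathbf X$.

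Finite partial orders with linear extensions form a Ramsey class~\cite{NR84,PTW}, and this remains true with finitely many constants~\cite{BPT}. So there is a finite $C$ with $B\subseteq C\subseteq M$, equipped with a linear extension, with the following property. For every $r^{|S(B)|}$-colouring of $C^{2n}$ there is an ordered embedding $f\colon\mathbf X\to C$ over $B$ such that the colour of a tuple in $f[X]$ depends only on its ordered type over $B$. We may allow one further colour in each of the $|S(B)|$ coordinates, to mean ``undefined''.

Any such $f$ defines an order on $C\sqcup(M\setminus A)$. For $a\in M\setminus A$ with label $x$ and $z\in C$, put
\[z<a\iff z\leq f(x^-),\qquad a<z\iff f(x^+)\leq z.\]
This is a partial order. Indeed, $a<b$ gives $x^-\leq y^-$ and $x^+\leq y^+$, where $y$ is the label of $b$. Next, $z<a<z'$ gives $z<z'$. Finally, $a<z<b$ gives $x^+\leq y^-$, hence $x\ll y$ and $a<b$.

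This order contains $\M$, with $A$ mapped by $f$. Embedding it in $\M$ over $C$ gives $F\in E_B$ with $F[A]\subseteq C$. The three sets defining the rank are the same for $F(\bar a)$ over $C$ as for $\bar a$ over $A$.

Write $x_i=\lambda_A(a_i)$. The type of $F(\bar a)$ over $C$ is determined by the type $q$ of $\bar a$ over $B$ and the tuple $(f(x_i^-),f(x_i^+))_i$, through a rule independent of $f$. Given a colouring of $S(C)$, we can thus choose $f$ so that the colour of this type depends only on $q$ and the ordered type of $(x_i^-,x_i^+)_i$ over $B$.

The relations of these points to $B$, in both orders, are determined by $q$. So the number of ordered types is bounded in terms of $n$, which gives~\ref{R3}. If the rank equals $\rho(q)$, then the three sets are those of $q$. They determine the partial order on the points $x_i^\pm$. Moreover, distinct labels $x_i$ then have distinct restrictions to $B$, which determines the linear order. So all such tuples have the same colour.

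Finally, amalgamate $A$ and $\M$ over $B$, adding only the comparabilities forced through $B$. This gives $I\in E_B$ such that the three sets are the same for $I(\bar a)$ over $A$ as for $\bar a$ over $B$. With $G=F\circ I$ we obtain~\ref{R1} and~\ref{R2}.

\subsection{Binary free amalgamation classes}\label{sec:free}

Let $\M$ be the limit of the class of finite structures in a finite binary language $L$ omitting a finite family $\mathcal F$ of irreducible structures, each with at most $K$ vertices. We use the profile rank of Section~\ref{sec:profile}. We also use the Ne\v set\v ril--R\"odl theorem~\cite{NR77,HN}: the linearly ordered members of a relational free amalgamation class form a Ramsey class.

Build a finite structure $\mathbf X$. Its \emph{real} vertices are the points of $A\setminus B$, and its \emph{labels} are the types over $A$ of the vertices outside $A$. Let $\lambda\colon M\setminus B\to X$ be the natural map. The relations of $\mathbf X$ are:
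\begin{enumerate}
\item unary predicates recording whether a vertex is real, and its type over $B$;
\item the relations of $L$ between two real vertices, and between a real vertex and a label;
\item for every $L$-structure $\mathbf P$ on $\{1,\dots,s\}$ with $s\leq K$, a relation holding on $(\lambda(a_1),\dots,\lambda(a_s))$ whenever $a_1,\dots,a_s\notin A$ are distinct and induce $\mathbf P$;
\item a symmetric relation joining all pairs of distinct vertices.
\end{enumerate}
Order $X$ so that vertices with the same type over $B$ are consecutive.

The finite structures all of whose irreducible substructures embed in $\mathbf X$ form a free amalgamation class. Let $\mathbf D$ be an ordered member of this class that is a Ramsey witness for $\mathbf X$, for all its substructures, and for the number of colours used below. Let $D_0$ be its set of real vertices. The unary predicates define relations between $D_0$ and $B$.

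For an ordered embedding $f\colon\mathbf X\to\mathbf D$, extend $B\cup D_0$ by $M\setminus A$. Keep the structure of $\M$ on $B\cup(M\setminus A)$, and relate $a\in M\setminus A$ to $D_0$ as $f(\lambda(a))$ is related to it. Call the result $\mathbf N_f$. It contains $\M$, with $A\setminus B$ mapped by $f$.

\begin{claim}
$\mathbf N_f$ omits $\mathcal F$.
\end{claim}

\begin{proof}
Suppose that $\mathbf N_f$ contains a member of $\mathcal F$, with vertices $Z_0\subseteq B$, $Z_1\subseteq D_0$ and $a_1,\dots,a_s\in M\setminus A$. The set $Z_1\cup\{f(\lambda(a_i)):i\leq s\}$ is irreducible in $\mathbf D$, since the forbidden structure is irreducible and the labels are joined by~(4). So it has an embedding $g$ in $\mathbf X$. By~(3), there are distinct $a_i'\in M\setminus A$ with labels $g(f(\lambda(a_i)))$ that induce the same structure as the $a_i$. Then $Z_0\cup g[Z_1]\cup\{a_1',\dots,a_s'\}$ is a forbidden substructure of $\M$, a contradiction.
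\end{proof}

We may therefore assume that $C=B\cup D_0$ is a substructure of $\M$. Embedding $\mathbf N_f$ over $C$ gives $F\in E_B$ with $F[A]\subseteq C$. The profile of $F(\bar a)$ over $C$ equals that of $\bar a$ over $A$. For its third set, one inclusion follows by applying $F$, and the other from $F[A]\subseteq C$ and homogeneity.

Let $\lambda(\bar a)$ list the images of the entries outside $B$. The type of $F(\bar a)$ over $C$ is determined by the type $q$ of $\bar a$ over $B$ and by $f(\lambda(\bar a))$, through a rule independent of $f$. An $r$-colouring of $S(C)$ thus induces an $(r+1)^{|S(B)|}$-colouring of tuples of $\mathbf D$, with one extra symbol for pairs defining no type. Choose $f$ so that the colour of the type of $F(\bar a)$ depends only on $q$ and the ordered type of $\lambda(\bar a)$ in $\mathbf X$.

Given $q$, the number of these ordered types is bounded in terms of $n$, $L$ and $K$. This gives~\ref{R3}. If the rank equals $\rho(q)$, then the profile is that of $q$. In that case $\lambda(\bar a)$ consists of labels, its relations are determined by $q$, and distinct entries have distinct types over $B$. Its order is then determined as well, so all such tuples have the same colour.

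The free amalgam of $A$ and $\M$ over $B$ gives $I\in E_B$ such that $I(\bar a)$ has the same profile over $A$ as $\bar a$ has over $B$. With $G=F\circ I$ we obtain~\ref{R1} and~\ref{R2}.

\subsection{Generic relational structures}

Let $\M$ be the limit of all finite structures in a finite relational language $L$. Call a non-empty sequence of indices \emph{free} for $\bar a$ over $B$ if it selects distinct entries, all outside $B$. Let the rank be the number of indices $i$ with $a_i\notin B$, plus the number of pairs of free sequences selecting tuples of the same type over $B$.

We follow Section~\ref{sec:free}. The labels are now the types over $A$ of non-empty tuples of distinct vertices outside $A$, of length at most the maximum of $n$ and the arities in $L$. The structure $\mathbf X$ has the unary predicates~(1).

Its other relations come from atomic formulas $\phi(\bar z,\bar y)$ with parameters in $B$, where $\bar z$ is non-empty and both lists of variables are given in order of first occurrence. The relation for $\phi$ holds on a tuple $\bar b$ of distinct real vertices and a label $u$ if $\phi(\bar b,\bar y)$ belongs to $u$. The label is omitted when $\bar y$ is empty. Order $X$ as before. Take $\mathbf D$ from the Ramsey theorem for all ordered structures~\cite{NR77,AH}.

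In $\mathbf N_f$, an atomic statement involving no vertex of $D_0$ is decided as in $\M$. Any other atomic statement is decided in $\mathbf D$, using the $f$-image of the label of its distinct entries from $M\setminus A$. Nothing is forbidden, so we obtain $C$ and $F$ as before.

Two tuples of distinct vertices outside $A$ have the same label exactly when their images under $F$ have the same type over $C$. So the rank of $F(\bar a)$ over $C$ equals that of $\bar a$ over $A$. The type of $F(\bar a)$ over $C$ is determined by $q$ and the $f$-image of the following list: the real entries of $\bar a$, and the labels of its sequences that are free over $A$.

Choose $f$ so that the colour depends only on $q$, the positions of the real entries and the ordered type of this list. Given $q$, only these positions, the equalities and the order can vary. This gives~\ref{R3}. If the rank equals $\rho(q)$, there are no real entries and distinct labels have distinct restrictions to $B$, so nothing can vary. Free amalgamation again gives $I$, and $G=F\circ I$ yields~\ref{R1} and~\ref{R2}. This completes the proof of Theorem~\ref{super}.\qed

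\end{document}
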